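\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Pj}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Bif}{Bif}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\side}{side}

\title{Perturbations of Latt\`es maps and the Lebesgue measure of the bifurcation locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any holomorphic family of endomorphisms of $\Pj^k$, a Latt\`es map which is a limit of non-Latt\`es maps is a Lebesgue density point of the bifurcation locus. The proportion of stable parameters within distance $r$ is $O(r^{2/(\ell-1)})$, where $\ell\in\{2,3,4,6\}$ is the largest order of a reflection of the Latt\`es orbifold. This rate is optimal in every dimension.
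\end{abstract}

\maketitle

\section{Introduction}

An endomorphism $f$ of $\Pj^k$ of degree $d\ge2$ is a \emph{Latt\`es map} if $f\circ\wp=\wp\circ\D$, where $\D$ is a complex affine similarity of $\C^k$ of ratio $\sqrt d$ and $\wp:\C^k\to\Pj^k$ is a ramified covering whose fibres are the orbits of a complex crystallographic group $\mathcal G$. A \emph{mirror} is a hyperplane $H\subset\C^k$ whose pointwise stabilizer in $\mathcal G$ is non-trivial. This stabilizer is cyclic, and its order $\nu(H)$ is $2$, $3$, $4$ or $6$ because it preserves a lattice. We put
\[
\ell:=\max_H\nu(H).
\]
Let $L(f)$ be the sum of the Lyapunov exponents of the measure of maximal entropy of $f$. The inequality below is due to Briend and Duval \cite{BrD}. The equality case is due to Zdunik \cite{Zd} for $k=1$, and to Berteloot, Dupont and Loeb \cite{BL,BDu,Dup} in general.

\begin{thm}\label{thL}
One has $L(f)\ge\frac k2\log d$, with equality if and only if $f$ is a Latt\`es map.
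\end{thm}

Let $F(\la,z)=(\la,f_\la(z))$ be a holomorphic family of endomorphisms of degree $d$ over a complex manifold $M$, with critical set $C_F$. Following Berteloot, Bianchi and Dupont \cite{BBD}, its \emph{bifurcation locus} $\Bif(F)$ is the support of $dd^cL(f_\la)$, and the other parameters are called stable. We write $\mathcal J_\la$ for the support of the measure of maximal entropy. We need two facts from their theory; see \cite[Theorem 1.6]{BBD} and \cite[Proposition 2.2]{Duj}.

\begin{thm}\label{thBBD}
Let $\gamma$ be a holomorphic map from a ball $M'\subset M$ to $\Pj^k$.
\begin{itemize}
\item[1)] Assume that $\gamma(\la)$ is a repelling periodic point in $\mathcal J_\la$ for all $\la$, and that the graph of $\gamma$ meets some $F^n(C_F)$ above $\la_0$ without being contained in it. Then $\la_0\in\Bif(F)$.
\item[2)] If the graph of $\gamma$ avoids $\bigcup_{n\ge1}F^n(C_F)$, then $M'\cap\Bif(F)=\emptyset$.
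\end{itemize}
\end{thm}

Berteloot and Bianchi \cite{BB} proved that $\Bif(F)$ has Hausdorff dimension $2$ whenever $M$ is a disc, $f_0$ is a Latt\`es map and $0$ is accumulated by non-Latt\`es parameters. For $k\ge2$ bifurcation loci may have interior points \cite{BT,Duj}, and Biebler \cite{Bie} showed that Latt\`es maps of $\Pj^2$ of large degree are limits of such points in the space of all endomorphisms. Results of this kind rely on well-chosen perturbations and give no information on a prescribed family.

More is known for $k=1$. The bifurcation locus has positive measure in the space of rational maps by a theorem of Rees \cite{Re}. The same holds for the set of Collet--Eckmann maps (Aspenberg \cite{As1}) and for the support of the bifurcation measure (Astorg, Gauthier, Mihalache and Vigny \cite{AGMV}). Aspenberg \cite{As2} also obtained density points of Collet--Eckmann parameters in non-degenerate analytic families.

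We keep the hypotheses of \cite{BB}, allow any number of parameters, and replace full dimension by full density with the optimal rate. Our main result is the following.

\begin{thm}\label{thMain}
Let $F$ be a holomorphic family of endomorphisms of $\Pj^k$, $k\ge1$, of degree $d\ge2$, over a ball $M\subset\C^m$ centred at $0$. Assume that $f_0$ is a Latt\`es map and that $0$ is accumulated by parameters $\la$ for which $f_\la$ is not a Latt\`es map. Then there is $C>0$ such that, for all small $r$,
\[
\frac{\vol\big(B_r\setminus\Bif(F)\big)}{\vol(B_r)}\le C\,r^{2/(\ell-1)}\le C\,r^{2/5}.
\]
In particular $\Bif(F)$ has positive Lebesgue measure and $0$ is one of its density points.
\end{thm}

The exponent cannot be increased, and density point cannot be replaced by interior point.

\begin{thm}\label{thSharp}
For all $k,m\ge1$ and $\ell\in\{2,3,4,6\}$ there is a family as in Theorem \ref{thMain} such that $\Bif(F)$ is nowhere dense and $\vol(B_r\setminus\Bif(F))\ge c\,r^{2/(\ell-1)}\vol(B_r)$ for some $c>0$ and all small $r$.
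\end{thm}

The proof is a parameter exclusion in the tradition of Jakobson \cite{Ja} and Rees. The binding of a returning orbit to a critical orbit is taken from Benedicks and Carleson \cite{BC}, and the sums that control distortion from Tsujii \cite{Ts}. As in \cite{BB}, we follow Cantor sets of large dimension and conclude through Theorem \ref{thBBD}; the use of returns to a large scale is close to \cite{AGMV}.

For $k\ge2$ the postcritical set always meets the critical set, so one cannot control all critical orbits. Instead we iterate small pieces of the postcritical hypersurface and choose at each stage which part to keep. Transverse encounters with the critical set are then avoided without losing any parameter. Only the nearly parallel ones require an exclusion.

\begin{note}
$B_r$ is the ball of radius $r$ centred at $0$ in $\C^m$. The unit ball of $\C^{k-1}$ is $\B$, the space of bounded holomorphic functions on it is $H^\infty$, and $\|\cdot\|$ is the supremum norm on $\B$. The letter $d$ in $d\theta$ or $d\log J$ is the differential in $x\in\B$. When $k=1$, $\B$ is a point and the conditions on $x$ are void. We write $a\asymp b$ when $a/b$ lies between two positive constants.
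\end{note}

\section{Chains of graph transforms}

A \emph{chart} is a locally biholomorphic map $\kappa$ from a domain of $\C^{k-1}\times\C$ to $\Pj^k$. A \emph{plaque} is a function $\phi\in H^\infty$, identified with its graph in a chart. A \emph{transition} from $\kappa$ to $\kappa'$ is a holomorphic map $(\la,\phi)\mapsto(\theta,\Gamma)\in(H^\infty)^{k-1}\times H^\infty$, defined on an open subset of $M\times H^\infty$, such that $\theta(\B)\subset\frac9{10}\B$,
\[
f_\la^q\circ\kappa\big(\theta(x),\phi(\theta(x))\big)=\kappa'\big(x,\Gamma(x)\big)
\]
for some $q\ge0$, and
\[
\partial_\phi\Gamma\cdot u=J\,(u\circ\theta),\qquad \partial_\phi\theta\cdot u=\Theta\,(u\circ\theta)
\]
for some functions $J,\Theta$ of $(\la,\phi,x)$. The implicit function theorem gives a transition whenever a relatively compact part of a plaque is mapped biholomorphically onto a graph over a neighbourhood of $\overline\B$. Transitions compose, with $\theta=\theta_0\circ\theta_1$ and $J=J_1\cdot(J_0\circ\theta_1)$.

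\begin{defn}
A \emph{link} with centre $(\la_0,\phi_0)$, tolerance $\tau\le1$, expansion $E\le1/\tau$ and contraction $\sigma\le\frac34$ is a transition defined on $\U=\{|\la-\la_0|<\tau^\ell,\ \|\phi-\phi_0\|<\tau\}$ and satisfying there
\begin{gather}
\|d\theta\|\le\sigma,\qquad\|d\log J\|\le1-\sigma^{1/10},\label{L1}\\
e^{-2}E\le|J|\le e^2E,\qquad\|\partial_\la\Gamma\|\le E\tau^{1-\ell}.\label{L2}
\end{gather}
\end{defn}

Condition \eqref{L1} is preserved by composition, the contractions being multiplied. If \eqref{L1} holds, while \eqref{L2} and $E\tau\le1$ hold only up to constant factors, then the Schwarz lemma gives a link after multiplying $\tau$ by a small constant and replacing $E$ by $|J(\la_0,\phi_0)(0)|$.

Consider $n$ composable links, indexed by $0\le j<n$. A superscript $(j)$ refers to the composition of the first $j$ of them. Given $(\la_0,U_0)$, put $U_j=\Gamma^{(j)}(\la_0,U_0)$ and $P_j=|J^{(j)}(\la_0,U_0)(0)|$. The links form a \emph{chain at} $(\la_0,U_0)$ if $(\la_0,U_j)\in\frac12\U_j$ and $P_{j+1}\ge\frac32P_j$ for all $j$. We then set
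\[
A_j=\sum_{i<j}\frac{P_i}{\tau_i},\qquad b_j=\sum_{i<j}\frac{\sigma^{(i)}P_i}{\tau_i},\qquad S=\sum_{i<n}\frac{\tau_i^{1-\ell}}{P_i},
\]
and $P=P_n$, $A=A_n$. It follows from \eqref{L1} and \eqref{L2} that
\begin{equation}\label{PA}
e^{-3}E_j\le P_{j+1}/P_j\le e^3E_j,\qquad P_{j+1}\le e^3A_{j+1},\qquad A_{j+1}\le3P_j\max_{i\le j}\tau_i^{-1}.
\end{equation}
The next lemma says that a perturbation follows a chain provided that it is small on the part of the plaque which the chain keeps.

\begin{lem}\label{lemChain}
There are absolute constants $C_0,c_0$ with the following property. Take a chain at $(\la_0,U_0)$, a parameter $\la$, a function $u\in H^\infty$ and positive numbers $u_0,\dots,u_n$. Assume that $\sum_{j<n}P_ju_j/\tau_j\le c_0$ and that, for each $j$,
\[
g:=|u|+S|\la-\la_0|\le u_j
\]
at the points of $\B$ within $C_0b_ju_j$ of the range of $\theta^{(j)}(\la_0,U_0)$. Then the compositions are defined at $(\la,U_0+u)$, where
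\begin{gather*}
e^{-2}P_j\le|J^{(j)}|\le e^2P_j,\qquad\|\partial_\la\Gamma^{(j)}\|\le e^7SP_j,\\
\|\theta^{(j)}-\theta^{(j)}(\la_0,U_0)\|\le C_0b_ju_j,\qquad\|\Gamma^{(j)}-U_j\|\le e^7P_ju_j.
\end{gather*}
\end{lem}

\begin{proof}
We prove the estimates by induction on $j$ along the whole segment from $(\la_0,U_0)$ to $(\la,U_0+u)$. A dot denotes the derivative along this segment. The first three estimates give
\begin{equation}\label{dot}
|\dot\Gamma^{(j)}|\le e^7P_j\,g\circ\theta^{(j)}\le e^7P_ju_j,
\end{equation}
and hence the fourth.

Assume the estimates for all $i<j$. Since $|\la-\la_0|\tau_i^{-\ell}\le S|\la-\la_0|P_i/\tau_i$, the $i$-th link is evaluated in $\frac34\U_i$ if $c_0$ is small. Cauchy's inequalities and \eqref{dot} give $\|\Theta_i\|\le C/\tau_i$ and
\[
|\dot\theta_i|\le C\frac{P_i}{\tau_i}\,g\circ\theta^{(i+1)}\le C\frac{P_iu_i}{\tau_i},\qquad\|\dot J_i/J_i\|\le C\frac{P_iu_i}{\tau_i}.
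\]
As $J^{(i+1)}=J_i\cdot(J^{(i)}\circ\theta_i)$ and $\|d\log J^{(i)}\|\le1$, we get $\|\dot J^{(j)}/J^{(j)}\|\le2Cc_0\le1$. This is the first estimate. The second follows from \eqref{L2}, \eqref{PA} and
\[
\partial_\la\Gamma^{(j)}=J^{(j)}\sum_{i<j}\frac{\partial_\la\Gamma_i}{J^{(i+1)}}\circ\theta_{i+1}\circ\dots\circ\theta_{j-1}.
\]
Finally the chain rule gives $|\dot\theta^{(j)}|\le Cb_j\,g\circ\theta^{(j)}$. If $C_0>C$, the point $\theta^{(j)}(x)$ therefore cannot leave the region where $g\le u_j$, and the third estimate follows.
\end{proof}

To keep a part of a plaque away from the zeros of a function, we shall use the following fact.

\begin{lem}\label{lemZero}
Let $g$ be holomorphic on $3\B$, with $|g|\le1$ and $\sup_{2\B}|g|\ge e^{-T}$. Let $\mathfrak n$ be a probability measure on $\B$ giving mass at most $C\varrho^{2k-3}$ to every ball of radius $\varrho=T^{-2}$. If $T$ is large then, for $x$ outside a set of measure $O(1/T)$, $|g|$ varies by a factor at most $2$ on $B(x,T^{-5k})$.
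\end{lem}

\begin{proof}
We may assume $k\ge2$. By compactness of plurisubharmonic functions, the integral of $-\log|g|$ on $\frac52\B$ is $O(T)$. So the zero set has volume $O(T)$ in $2\B$. By Lelong's inequality, the points of $\B$ within $\varrho/2$ of a zero are covered by $O(T\varrho^{4-2k})$ balls of radius $\varrho$, of total mass $O(T\varrho)$. At any other point $x$, the function $-\log|g|$ is non-negative and harmonic on $B(x,\varrho/2)$, with value $O(T\varrho^{2-2k})$ at $x$. Its gradient on $B(x,\varrho/4)$ is thus $O(T^{4k-1})$.
\end{proof}

\section{Links arising from a perturbation of a Latt\`es map}

From now on $F$ is as in Theorem \ref{thMain}, and $\mu=\sqrt d$. Let $\Lambda$ be the lattice of translations of $\mathcal G$. The linear part of $\D$ maps $\Lambda$ into itself. The critical set of $\wp$ is the union $\HH$ of the mirrors, which are locally finite and finite modulo $\Lambda$. The relation $f_0\circ\wp=\wp\circ\D$ shows that $\D H$ is a mirror whenever $H$ is, that $\nu(H)$ divides $\nu(\D H)$, and that $\wp(\HH)$ contains the postcritical set of $f_0$. Call $H$ \emph{terminal} if $\nu(\D^jH)=\nu(H)$ for all $j\ge0$. A fixed iterate of $\D$ sends every mirror to a terminal one.

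\begin{lem}\label{lemK}
There are $\eta_1>0$, $\alpha>2k-3$ and a family of compact sets $K$, finite modulo $\Lambda$, each lying in a terminal mirror $H$, such that:
\begin{itemize}
\item[1)] every unit ball of a terminal mirror contains one of them;
\item[2)] for $j\ge0$, $\D^jK$ is at distance at least $\eta_1$ from all mirrors other than $\D^jH$;
\item[3)] $K$ carries a measure giving mass $\asymp\varrho^\alpha$ to $B(z,\varrho)$ for $z\in K$ and $\varrho\le1$;
\item[4)] for every non-empty open $K'\subset K$, infinitely many $\D^jK'$ contain a member of the family.
\end{itemize}
\end{lem}

\begin{proof}
For $k=1$ take $K=H$. For $k\ge2$, fix a $\Lambda$-invariant family of closed balls of radius $\frac12$ in the terminal mirrors, finite modulo $\Lambda$, such that every unit ball of such a mirror contains one. There is $\eta_2>0$ such that each of these balls $\beta\subset H$ contains a ball $\beta'$ of radius $\eta_2$ at distance at least $\eta_2$ from the other mirrors. For large $p$ choose, equivariantly, $\lfloor c\mu^{p(2k-2)}\rfloor$ balls of the family inside $\D^p\beta'$, at mutual distance at least $1$. Iterating this choice and pulling back by $\D^p$ defines a Cantor set in each $\beta$. It satisfies 1), 3) and 4), with $\alpha\to2k-2$ as $p\to\infty$. Since $\D$ sends distinct mirrors to distinct mirrors, 2) holds with $\eta_1=\eta_2\mu^{-p}$.
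\end{proof}

\emph{Mirror links.} Fix $\eta\ll\eta_1$. For $z\in\D^jK\subset H$, take unitary coordinates $(x,w)$ centred at $z$, with unit of length $\eta$ and with $H=\{w=0\}$. Put $\nu=\nu(H)$. The map $\wp$ factors through a chart with coordinates $(x,y)=(x,w^\nu)$, the \emph{mirror chart} at $z$. We transport the frames by $\D$. Between the charts at $z$ and $\D z$, the map $f_\la$ reads
\[
(x,y)\mapsto(\mu x,\mu^\nu y)+O(\la)\qquad(|x|,|y|<10),
\]
uniformly in $z$. So each $(\la_0,\phi_0)$ with $\la_0$ small and $\|\phi_0\|\le3$ is the centre of a \emph{mirror link}, with fixed tolerance, $\sigma=\mu^{-0.95}$ and
\[
\theta=x/\mu+O(\la),\qquad\Gamma=\mu^\nu\phi\circ\theta+O(\la),\qquad J=\mu^\nu+O(\la).
\]
By expansion, a unique point $\gamma_z(\la)=O(\la)$ has an orbit staying in the successive mirror charts. It is holomorphic in $\la$ and continuous in $z$.

Let $\phi_j$ be successive images of a plaque by mirror links, with $\|\phi_j\|\le1$. Let $(x_j,y_j)$ be an orbit in these charts with $|x_j|,|y_j|\le\frac35$, and put $h_j=\phi_j(x_j)-y_j$. Then
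\begin{equation}\label{height}
h_{j+1}=(\mu^\nu+O(\la))h_j,\qquad|\theta_j(x_{j+1})-x_j|\le C|h_j|,\qquad|h_j|\asymp P_j|h_0|.
\end{equation}
Indeed, the plaque $\phi_j-h_j$ passes through $(x_j,y_j)$. Comparing it with $\phi_j$ gives the first two assertions, together with $h_{j+1}=J_j(x_{j+1})h_je^{O(h_j)}$. Also $J^{(j+1)}(x_{j+1})=J_j(x_{j+1})J^{(j)}(x_j)e^{O(h_j)}$. The third assertion follows because $\sum|h_j|\le C$.

Put $\e_1=\mu^{-\ell}/2$. A plaque of norm at most $1$ in a mirror chart is \emph{ripe} if $\sup_{\frac34\B}|\phi|\ge\e_1$. If it is not ripe, its image still has norm at most $1$.

\medskip
\emph{Flat plaques and steps.} Fix $\eta_0\ll\eta$. A \emph{flat chart} is the map $\wp$ in unitary coordinates $|x|,|y|<3$, with unit of length $\eta_0$, centred at distance at least $10\eta_0$ from $\HH$. A \emph{flat plaque} is a plaque of norm at most $1$ in a flat chart. A \emph{step} is a link between flat charts with $\|\Gamma\|\le1$ and $E\ge e^{100}$. A step is \emph{distorted} if $\sigma>E^{-9/10}$.

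A ripe plaque has a point at definite distance from $\HH$, near which it has bounded geometry. Pass to a flat chart tangent to the plaque at this point. There $\|\Gamma\|$, $\|d\theta\|$ and $\|d\log J\|$ are $O(\eta_0)$, and $|J|\asymp1/\eta_0$. So, for $\eta_0$ small, every ripe plaque is the centre of an \emph{exit link} to a flat chart, with fixed tolerance, $\|\Gamma\|\le1$ and $E\ge e^{100}$.

\medskip
\emph{Sites.} A \emph{site} consists of a point $a\in\C^k\setminus\HH$ with $\D^{n'}a\in K$ for some $n'$ and $K$, and of a large time $n\ge n'$. Pull back by $\D^n$ the coordinates $(x,w)$ at $\D^na$, and replace $x$ by the horizontal component of $f^n_\la$. We get a chart near $\wp(a)$, depending holomorphically on $\la$. From it to the mirror chart at $\D^na$, the map $f_\la^n$ reads
\[
(x,w)\mapsto(x,G(\la,x,w)),\qquad G=w^\nu+O(\la)\qquad(x\in4\B,\ |w|<1).
\]
We view $\D^{n-n'}K$ in the coordinate $x$. We call $K_a$ its part in $\B$, and $\mm$ the normalized restriction of its measure to $\frac12\B$. For $z\in K_a$ we write $\gamma_z=(x_z,y_z)=(z,0)+O(\la)$. The mirror chart at $z$ is a horizontal translate of the one at $\D^na$, and this translation is left implicit. To \emph{refine} a site is to move $a$ slightly within $\D^{-n'}K$ and to increase $n$.

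\begin{lem}\label{lemSites}
If $\eta_0$ is small, there are finitely many sites for which the following holds, even after refinement. For every $\e_*>0$ there is $\tau_*>0$ such that every flat plaque $\phi_0$ is of one of two types.
\begin{itemize}
\item[1)] \emph{Regular:} for small $\la_0$, $(\la_0,\phi_0)$ is the centre of an undistorted step of tolerance $\tau_*$.
\item[2)] \emph{Singular:} there is an \emph{entry} transition $(\la,\phi)\mapsto\psi$ to the chart of a site, with $\psi$ defined on $3\B$ and $\sup_{3\B}|\psi(0,\phi_0)|<\e_*$.
\end{itemize}
The entry is defined on a ball of fixed radius about $(0,\phi_0)$, has bounded derivatives, and satisfies $|J|\asymp1$ and $\|d\theta\|\le2^{-10}$, with constants independent of $\e_*$.
\end{lem}

\begin{proof}
Lift the flat plaques to $\C^k$. Modulo $\Lambda$ they form a compact space for locally uniform convergence. Let $n_0$ be large. Call a plaque good if, for some $q\ge n_0$, the map $\D^q$ sends one of its points above $\frac12\B$ at distance more than $10\eta_0$ from $\HH$. This is an open condition. In a flat chart tangent to the image at that point, and at $\la=0$, the quantities $\|\Gamma\|$, $\|d\theta\|$, $\|d\log J\|$ are $O(\mu^{-q})$ and $|J|\asymp\mu^q$. This gives an undistorted step, with uniform tolerance on compact sets of good plaques.

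Consider a bad plaque. Its image by $\D^{n_0}$ contains an almost flat disc of radius $3$ lying within $10\eta_0$ of $\HH$. A flat disc contained in $\HH$ lies in one mirror. By compactness, if $\eta_0$ is small and $n_0$ is large, the image thus contains an arbitrarily small graph over a unit ball of a mirror. At a fixed later time $n_1$, we get a graph of height less than $\eta_1/10$ over a unit ball of a terminal mirror $H$. This ball contains a set $K$. If the height above some $z\in K$ were non-zero, Lemma \ref{lemK}(2) would show that an iterate of that point is more than $10\eta_0$ away from $\HH$. So the height vanishes on $K$, hence everywhere since $\alpha>2k-4$. The plaque is therefore contained in $\D^{-n_1}H$, and it contains the base point $a$ of a site.

By local finiteness, nearby bad plaques lie in the same hyperplane and contain a fixed neighbourhood of $a$ in it. For them $\psi(0,\cdot)=0$, also after refinement. The set of bad plaques is compact, so finitely many sites suffice, and the singular plaques contain a neighbourhood of this set. The complement of that neighbourhood is a compact set of good plaques.
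\end{proof}

We add one site for each irreducible component $X$ of $C_F$. Let $Y$ be a component of the fibre of $X$ above $0$. Some component of some $f_0^{-j}(Y)$ is not contained in $\wp(\HH)$. Otherwise $Y$ would be a periodic component of $\wp(\HH)$, along which $f_0$ is unramified. Such a component is the image of a hyperplane which is not a mirror and is eventually mapped to a terminal mirror. We place a site on it, with $n>j$. Then $F^{-j}(X)$ passes through this site and is critical for $F^n$.

\medskip
\emph{Preparation of the parameter space.} Consider germs $\pi:(\C^m,0)\to(M,0)$ obtained by composing local charts of modifications and power maps. To prove Theorem \ref{thMain} for $\pi$ will mean to bound $\vol(B_r\cap\pi(O)\setminus\Bif(F))$ as required, for some neighbourhood $O$ of $0$. By properness, it suffices to do so after a further modification or power map, at each point above $0$. We may therefore use principalization of ideals \cite{Hi,BM} finitely many times, and refine the sites differently at each such point. Let $\xi$ be the coordinate in the source of $\pi$. We call a function \emph{monomial} if it is a monomial in $\xi$ times a unit. This property persists if we include $\xi_1\cdots\xi_m$ in each later principalization.

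At a site, let $\Delta(\la,x)$ be the discriminant of the reduced Weierstrass polynomial of $\partial_wG$. Principalize the ideal generated by the functions $\Delta(\pi(\cdot),x)$. Since $K$ is locally contained in no hypersurface, $\Delta$ becomes monomial after refining the site. As in the Abhyankar--Jung theorem, after a power map the distinct roots $c_i(\xi,x)$ of $\partial_wG$ are holomorphic and their differences are monomial. We call them \emph{branches}, and put
\[
W_i=G(\pi(\xi),x,c_i),\qquad h_{i,z}(\xi)=W_i(\xi,x_z)-y_z\qquad(z\in K_a).
\]
Note that $c_i=O(|\la|^{1/\ell})$, and that $W_i$ and $h_{i,z}$ are $O(\la)$.

Treat the branches in turn. If all the $h_{i,z}$ vanish identically, the branch is \emph{passive}. Otherwise principalize the ideal they generate. One of them becomes a monomial generator, and by continuity so do those with nearby $z$. After refining the site, all the $h_{i,z}$ are monomial with the same exponent, and the branch is \emph{active}. Increasing $n$ does not change the critical hypersurfaces, and it multiplies $c_i-c_j$ and $h_{i,z}$ by units, so refinement preserves these properties. Finally we make the Jacobian of $\pi$ monomial, and principalize the ideal of the components of $\pi$.

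\begin{lem}\label{lemActive}
Some branch is active.
\end{lem}

\begin{proof}
Suppose not, and let $X$ be a component of $C_F$. At its site, some $W_i$ lies in an iterate of $X$, which thus contains the graphs of all the $\gamma_z$. By Lemma \ref{lemK}(4), there are $p<p'$ such that $F^p(X)$ and $F^{p'}(X)$ contain the graphs of $\gamma_z$ for all $z$ in the same set $K$.

Assume that these irreducible hypersurfaces differ, and restrict their intersection above a generic line through $0$. Each graph lies in a component dominating the line, and all fibres of such a component have dimension at most $k-2$. Above $0$ this contradicts $\alpha>2k-4$.

So every $X$ is preperiodic, and the postcritical set of $F$ is a hypersurface. A constant graph over a small ball avoids it, and $L$ is pluriharmonic near $0$ by Theorem \ref{thBBD}. By Theorem \ref{thL}, $L$ is minimal at $0$, hence constant, and all $f_\la$ near $f_0$ are Latt\`es maps. This is excluded.
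\end{proof}

A \emph{test disc at scale $r$} is a map $\la(\zeta)=\pi(e^\zeta\xi)$, $|\zeta|<2$, with values in $B_r$, where $\xi$ is small and $\min_j|\xi_j|\ge r^{m+2}$. Put $\bar h_i=0$ for passive branches. By monomiality there is $N_0$ such that, uniformly over all test discs:
\begin{itemize}
\item[(T1)] for $i\ne j$, $|c_i-c_j|$ is comparable to a number at least $r^{N_0}$ independent of $(\zeta,x)$;
\item[(T2)] for an active branch, $|h_{i,z}|\asymp|\partial_\zeta h_{i,z}|\asymp\bar h_i$ for a number $\bar h_i\in[r^{N_0},r]$, and $h_{i,z'}/h_{i,z}\to1$ as $|z'-z|\to0$.
\end{itemize}
We fix a test disc at a small scale $r$, and use $\zeta$ as the parameter.

\begin{lem}\label{lemStart}
Let $z\in K_a\cap\frac12\B$, and let $W^j$ be the images of $W_i$ by the mirror links along the orbit of $z$.
\begin{itemize}
\item[1)] One has $\sup_{\frac34\B}|W^j|\le\e_1/4$ as long as $\mu^{\nu j}\bar h_i\le c$.
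\item[2)] If the branch is active, there is a sequence of mirror links followed by an exit link which is a chain at $(\la(\zeta),W_i(\zeta))$ for all $|\zeta|<c$, with $P\asymp A\asymp1/\bar h_i$. The resulting flat plaque $\phi^0_\zeta$ satisfies $|\partial_\zeta\phi^0_\zeta|\asymp1$ on $\B$.
\item[3)] If the branch is passive, the image of $\mm$ by $z\mapsto x_z$ gives mass $O(\varrho^{2k-3})$ to balls of radius $\varrho\le1$.
\end{itemize}
\end{lem}

\begin{proof}
The sets $K^j=\mu^j(K_a-z)\cap\frac12\B$ carry probability measures giving mass $O(\varrho^\alpha)$ to balls of radius $\varrho$, uniformly. Their limits charge no hypersurface. By Montel's theorem, a function of norm at most $2$ which is small enough on $K^j$ is as small as we wish on $\frac34\B$.

If $W^0,\dots,W^j$ have norm at most $1$, then \eqref{height} gives
\[
W^j\big(\mu^j(z'-z)\big)=(\mu^\nu+O(r))^jh_{i,z'}+O(r)\quad\text{on }K^j.
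\]
In the active case only times $j=O(\log\frac1r)$ occur, so the factor is $\mu^{\nu j}(1+o(1))$ as $r\to0$. Assertion 1) follows by induction.

In the active case, the same argument and (T2) give $W^j=\mu^{\nu j}h_{i,z}+o(1)$ on $\frac34\B$ at the last time allowed in 1). For small $|\zeta|$ this formula then holds on $\B$ for boundedly many further iterates, until $\mu^{\nu j}|h_{i,z}(0)|$ first exceeds $\frac98\e_1$. At that time $W^j$ is ripe at $\zeta=0$, and $|\partial_\zeta W^j|\asymp1$ by Cauchy's inequalities. Centring the links at $\zeta=0$ gives 2).

In the passive case the orbits of $\gamma_z$ and $\gamma_{z'}$ lie on the plaques $W^j$, so their horizontal distance is multiplied by $\mu+O(r)$ at each iteration until it is of order $1$. Hence $|x_z-x_{z'}|\ge c|z-z'|^{1+O(r)}$, and 3) follows from $\alpha>2k-3$.
\end{proof}

\section{Passing near the critical set}

We now construct steps for singular plaques. Put $N=1000(N_0+6)$. We choose successively a small constant $c_1$, a small $\e_*$ and a large $R$, and finally a small $r$. Constants $C,c$ do not depend on $\e_*,R,r$. Let $Q$ be the square of side $c_1$ centred at $\zeta=0$, and put
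\[
t_n=R\,r^{1/(\ell-1)}\,2^{-n/100}.
\]
Partition each $K_a\cap\frac12\B$ into finitely many Borel sets of diameter at most $r$. Choose a point in each, and let $\hat z$ be the point chosen in the set containing $z$. A \emph{label} consists of a site, an active branch and a point $\hat z$. Lemma \ref{lemStart} attaches to it a flat plaque $\phi^0_\zeta$.

\begin{defn}
The \emph{weight} of a sequence of steps is the product of the expansions of its distorted steps. A \emph{guide} of length $n$ for a label, at $\zeta$, is a chain of $n$ steps at $(\la(\zeta),\phi_\zeta^0)$ such that $\tau_j\ge t_j$ and the first $j$ steps have weight at most $r^{-3}2^{j/100}$, for all $j$. We call $\zeta$ \emph{$n$-guided} if, for each site and active branch, the set of $z$ for which $\hat z$ has a guide of length $n$ at $\zeta$ has $\mm$-measure at least $0.99$.
\end{defn}

A guide has $S\le2R^{1-\ell}/r$. Preceding it by the links of Lemma \ref{lemStart}(2), we get a chain at $(\la(\zeta),W_i)$, the \emph{extended guide}. It satisfies
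\begin{equation}\label{ext}
S\le C,\qquad\tau_j\ge rP_j^{-1/100},\qquad\sigma^{(j)}\le r^{-N_0-4}P_j^{-4/5}.
\end{equation}
The first bound uses $\bar h_i\le r$. For the last, let $\Pi$ be the product of the expansions of the steps already made. Then $P_j\le Cr^{-N_0}\Pi^{1.03}$ by \eqref{PA}, and $\sigma^{(j)}\le r^{-3}\Pi^{-0.89}$ by the bound on the weight.

Let $\omega\subset Q$ be a square and $v\ge1$. A holomorphic family $\phi_\zeta$ of flat plaques in one chart has \emph{speed $v$ on $\omega$} if $v\side(\omega)\le e^3c_1$ and $|\partial_\zeta\phi_\zeta|\asymp v$ on a disc of radius $\side(\omega)/\sqrt{c_1}$ centred in $\omega$.

\begin{prop}\label{propStep}
Let $\phi_\zeta$ have speed $v$ on a square $\omega$ of side at most $2^{-n}$. To each $n$-guided $\zeta\in\omega$ such that $\phi_\zeta$ is singular one can attach a number $\delta(\zeta)\ge0$ with the following properties.
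\begin{itemize}
\item[1)] For $\varrho\ge t_n$, the set $\{\delta\le\varrho\}$ is covered by $C$ discs of radius $C\varrho/v$.
\item[2)] If $\delta(\zeta)\ge t_n$, there is a step with $(\la(\zeta),\phi_\zeta)\in\frac14\U$, with $c\delta(\zeta)\le\tau\le\e_*$, and with
\[
E\ge c\,\mathcal E(\tau),\qquad\mathcal E(\tau):=\min\Big\{\frac1\tau,\ \max\Big(\frac{\tau^{\ell-1}}r,\sqrt{\frac{t_0}\tau}\Big)\Big\}.
\]
This step is undistorted if $\tau\ge r^{1/(2\ell)}$.
\end{itemize}
\end{prop}

Splitting the sum at $\tau=R^{-1/2}t_0$, we see that
\begin{equation}\label{sumE}
\sum_{2^{-j}\le2\e_*}\mathcal E(2^{-j})^{-1}\le C(\e_*+R^{-1/4}).
\end{equation}
In particular the bound $E\ge c\,\mathcal E(\tau)$ implies $E\ge e^{100}$.

\begin{proof}
We treat each site separately. As $c_1$ is small, the entry $\psi_\zeta$ of $(\la(\zeta),\phi_\zeta)$ is defined on the whole disc about $\omega$. Let $x(\zeta)\in\frac32\B$ and $w(\zeta)$ have derivatives $O(r^{1/\ell})$. The derivative of $g(\zeta)=\psi_\zeta(x(\zeta))-w(\zeta)$ has modulus $\asymp v$ on that disc, so it is almost constant on $\omega$, and
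\begin{equation}\label{lip}
|g(\zeta)-g(\zeta')|\ge cv|\zeta-\zeta'|\qquad(\zeta,\zeta'\in\omega).
\end{equation}
The same holds if the parameter $\la$ is frozen in the entry.

Define $T$ by $e^{-T}=\min_i\sup_{2\B}|\psi_\zeta-c_i|$. It is large, since $e^{-T}\le3\e_*$. We distinguish three cases:
\begin{itemize}
\item[I.] $e^{-T}\ge r^N$;
\item[II.] $e^{-T}<r^N$ and the minimizing branch is passive;
\item[III.] $e^{-T}<r^N$ and the minimizing branch is active.
\end{itemize}
It is enough to prove 1) for each case.

\medskip
\emph{The depth in cases I and II.} In case I, read $\hat z$ for $z$ throughout. Put $\varsigma=T^{-5k}$. Call $z$ \emph{admissible} if each $|\psi_\zeta-c_i|$ varies by a factor at most $2$ on $B(x_z,\varsigma)$ and if, in case I, each active branch has a guide of length $n$ for $z$ at $\zeta$. When $T=\infty$ we declare every $z$ admissible. Lemma \ref{lemZero} applies to the image of $\mm$ by $z\mapsto x_z$: in case I because $r\ll T^{-2}$, and in case II by Lemma \ref{lemStart}(3). There are at most five branches, so the admissible points have measure greater than $11/12$.

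Consider the zeros of $\partial_wG(\la,x_z,\cdot)$ and of $G(\la,x_z,\cdot)-y_z$. There are at most $11$ of them, all $O(r^{1/\ell})$. By (T1) and (T2) their multiplicities are constant, so they are holomorphic functions on $|\zeta|<2$. Let $\delta_z$ be the distance from $\psi_\zeta(x_z)$ to these zeros, and let $\delta(\zeta)$ be half the supremum of $\delta_z$ over admissible $z$.

Any twelve parameters with $\delta\le\varrho$ have a common admissible $z$. For two of them, $\psi_\zeta(x_z)$ is within $2\varrho$ of the same holomorphic zero, and by \eqref{lip} these two are at distance at most $C\varrho/v$. This proves 1).

Now let $\delta(\zeta)\ge t_n$. Choose an admissible $z$ with $\delta_z\ge\delta(\zeta)$. Put $\la_0=\la(\zeta)$, $\psi_0=\psi_\zeta$, $x_*=x_z$ and $B_*=B(x_*,\varsigma)$. Let $c_i$ be the branch nearest to $\psi_0$ at $x_*$, and set
\[
t=|\psi_0-c_i|(x_*),\qquad s=t\,|\partial_wG(\la_0,x_*,\psi_0(x_*))|,\qquad V=G(\la_0,\cdot,\psi_0),\qquad W=W_i.
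\]
The function $\partial_wG$ is a unit times a product of $\nu-1$ factors $w-c_j$. Hence $ct^\ell\le s\le Ct$. Let $\tau\le ct$, $|\la-\la_0|<\tau^\ell$ and $\|\phi-\phi_\zeta\|<\tau$. Let $\psi$ be the entry of $(\la,\phi)$, and $V'=G(\la,\cdot,\psi)$. The same factorization gives, on $B_*$,
\begin{equation}\label{local}
|\partial_wG(\la,\cdot,\psi)|\asymp s/t,\qquad|V-W|\le Cs,\qquad|V'-V|+|\la-\la_0|\le Cs\tau/t.
\end{equation}
Taking the logarithmic derivative of $G-y_z$ in $w$, we also get
\begin{equation}\label{away}
|V(x_z)-y_z|\ge c\,\delta_z\,s/t.
\end{equation}

\medskip
\emph{Following a chain in cases I and II.} Put $\e_T=e^{-T/(N\ell)}$. Then $\|V-W\|$, $\|V'-V\|$, $s$ and $\bar h_i$ are $O(\e_T)$. In case I this holds because $|c_j|\le Cr^{1/\ell}\le C\e_T$ for all $j$. In case II it holds because, by (T1), $c_i$ is the minimizing branch.

Let $j_1=O(\log T)$ be the first integer with $\mu^{-0.95j_1}\le\varsigma^2$. During $j_1$ mirror links along $z$, the images of $V$ and $W$ stay $T^C\e_T$-close and are not ripe, by Lemma \ref{lemStart}(1). Note that $T^C\e_T\ll\varsigma^2$. Consider a chain at $(\la_0,V)$ or $(\la_0,W)$ which begins with these links and has $S\le C$. We claim:
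\begin{itemize}
\item[$(*)$] If $\|u\|\le C\e_T$, if $|u|+|\la-\la_0|\le\e\le C\e_T$ on $B_*$, and if $\e A\le c$, then Lemma \ref{lemChain} applies with $u_j=C\e_T$ for $j<j_1$ and $u_j=C\e$ for $j\ge j_1$. Moreover the perturbed map $\theta$ of the chain takes its values in $\frac12B_*$.
\end{itemize}
Indeed, $\sum P_ju_j/\tau_j\le T^C\e_T+C\e A$. For $j\ge j_1$, the unperturbed range of $\theta^{(j)}$ is within $C\varsigma^2$ of $x_*$ by \eqref{height}, and $b_ju_j\le T^C\e_T+C\varsigma^2\e A\le C\varsigma^2$.

We now choose the chain. Let $c_2$ be a small constant.

\medskip
\emph{Free passage: $s>c_2\bar h_i$.} This includes all passive branches. Apply mirror links to $V$ until it is ripe, then an exit link. By \eqref{height} and \eqref{away} this ends, with $A\asymp P\le Ct/(s\delta_z)$.

For a lower bound, apply $(*)$ with $u=V-W$ to the mirror links at $W$, as long as $sP_j\le c'$. If $c'\ll c_2$, Lemma \ref{lemStart}(1) holds during that time and the images of $V$ are not ripe. Thus $P\ge c/s$, and $E':=Ps/t$ satisfies
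\[
c/t\le E'\le C/\delta_z.
\]
Take $\tau=c/E'$ with $c$ small. By \eqref{local}, $(*)$ applies to the chain at $V$ with $u=V'-V$.

\medskip
\emph{Guided passage: $s\le c_2\bar h_i$.} Take the extended guide of $(i,z)$ and stop it after $p$ steps, where $p\le n$ is maximal with $sA\le c$. This is possible for $p=0$ since $c_2$ is small. Take $\tau=ct$. By \eqref{local}, $(*)$ applies with $u=V'-W$.

Again put $E'=Ps/t$. By \eqref{PA} we have $E'\le C/t$. Since $P\ge c2^p/r$,
\begin{equation}\label{E1}
E'\ge c\,2^pt^{\ell-1}/r\ge c\,2^p(t/t_0)^{\ell-1}.
\end{equation}
If $p<n$, maximality and \eqref{PA} give
\begin{equation}\label{E2}
Ps\ge c\,t_p,\qquad\text{that is,}\qquad E'\ge c\,2^{-p/100}\,t_0/t.
\end{equation}
We deduce that $E'\ge c\sqrt{t_0/t}$. For $t\ge t_0$ this follows from \eqref{E1}. For $t<t_0$ and $p<n$, multiply \eqref{E2} by the power $1/100$ of \eqref{E1}. For $t<t_0$ and $p=n$, use \eqref{E1} and $2^n\ge(t_0/t)^{100}$. Hence $E'\ge c\,\mathcal E(\tau)$.

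\medskip
\emph{Case III.} Here $T$ is unbounded and the finitely many points $\hat z$ need not avoid the zeros of $\psi_\zeta-c_i$. We measure the depth at a single point instead. Fix the minimizing branch $c_i$. If $t_n>r^N$, put $\delta=0$; then 1) follows from \eqref{lip}. Otherwise $2^{-n/100}\le t_n/r\le t_n^{1/2}$, so $2^{-n}\le t_n^{50}$.

Fix one $n$-guided $\zeta_*\in\omega$ and one extended guide of length $n$ for this branch at $\zeta_*$. Let $x_*$ be the image of $0$ by its map $\theta$. Thus $x_*$ lies in the range of every $\theta^{(j)}$. Put $\la_0=\la(\zeta_*)$, evaluate the branches at $\zeta_*$, and let $\psi_0$ be the entry of $(\la_0,\phi_\zeta)$. Define $t,s,V,W,V'$ as before, and put $\delta(\zeta)=t$. Assertion 1) follows from \eqref{lip}.

Assume $t\ge t_n$. We have $\sup_{2\B}|\psi_0-c_i|\le2r^N$, so the gradient of $\psi_0-c_i$ is $O(r^N)$ on $\frac74\B$. By (T1), each other factor $\psi_0-c_j$ has constant modulus up to a bounded ratio. Hence $s\le Ct^2\le c_2\bar h_i$, and \eqref{local} holds on $B_*=B(x_*,\varsigma)$ with $\varsigma=t$. Moreover, on the whole plaque,
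\[
|V'-W|(x)\le C\big(s+r^{2N}|x-x_*|^2\big).
\]
Stop the guide and choose $\tau$ as in the guided passage. The bounds on $E'$ are unchanged. In place of $(*)$ we use
\[
\varsigma_j=r^{-N_0-6}P_j^{-2/3},\qquad u_j=C(s+r^{2N}\varsigma_j^2).
\]
By \eqref{ext} and \eqref{PA},
\[
\sum P_ju_j/\tau_j\le CsA+r^N,\qquad P_ju_j\le C,\qquad b_j\le Cr^{-N_0-5}P_j^{0.21}.
\]
So $\sigma^{(j)}+b_ju_j\le Cr\varsigma_j$. Lemma \ref{lemChain} therefore applies, and the perturbed $\theta^{(j)}$ has range in $B(x_*,\varsigma_j)$.

At the end of the chain $P\ge t^{-1.9}$. For $p<n$ this follows from \eqref{E2}, which gives $P^{1.01}\ge crt^{-2}$, and from $t\le2r^N$. For $p=n$ it follows from $P\ge2^n$. The final $\varsigma_j$ is thus at most $\varsigma^{6/5}$. Note also that $|\la(\zeta)-\la_0|\le t^{50}\le\tau^\ell/4$.

\medskip
\emph{Conclusion.} In every case we have a chain with $S\le C$ and contraction $\sigma'\le\varsigma^{6/5}$, which can be applied to all the $(\la,V')$ and whose map $\theta$ takes its values in $\frac12B_*$. Compose the entry, the transition $\psi\mapsto G(\la,\cdot,\psi)$ and this chain. By \eqref{local} and Lemma \ref{lemChain},
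\[
|J|\asymp E',\qquad\|\partial_\la\Gamma\|\le CP\le CE't^{1-\ell},\qquad E'\tau\le C.
\]
Put $\sigma=2^{-10}\sigma'$. Cauchy's inequalities on $B_*$ give
\[
\|d\log J\|\le1-\sigma'^{1/10}+C\sigma'/\varsigma\le1-\sigma'^{1/10}+C\sigma'^{1/6}\le1-\sigma^{1/10},
\]
because $\sigma'$ is small. After multiplying $\tau$ by a constant we obtain the required step.

Suppose finally that $\tau\ge r^{1/(2\ell)}$. Then $\delta_z\asymp t$ and $s\asymp t^\nu\gg r$, so the passage is free and $E\asymp1/t$. The number $j$ of mirror links satisfies $\mu^{\nu j}\asymp t^{-\nu}$. Hence $\sigma\le Ct^{0.95}\le E^{-9/10}$.
\end{proof}

\section{Lebesgue measure of the bifurcation locus}

The main result of this section is the following. Constants $C_*$ may depend on $\e_*$ and $R$, but not on $r$ or on the test disc.

\begin{prop}\label{propMain}
For every test disc at a small scale $r$, the set of $\zeta\in Q$ such that $\la(\zeta)\notin\Bif(F)$ has area at most $C_*r^{2/(\ell-1)}$.
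\end{prop}

\begin{proof}[Proof of Theorem \ref{thMain}]
It suffices to treat a prepared germ $\pi$. Let $\mathfrak v$ be the pull-back of the volume by $\pi$. The generic fibres of $\pi$ have bounded cardinality, so $\mathfrak v(\pi^{-1}B_r)\le Cr^{2m}$. The set where some $|\xi_j|$ is less than $r^{m+1}$ has measure $O(r^{2m+2})$ and can be ignored.

Let $X$ be the set of remaining $\xi$ such that $\pi(\xi)\in B_r\setminus\Bif(F)$. By monomiality, the maps $\xi\mapsto e^\zeta\xi$, $|\zeta|<3$, change $|\pi|$ and $\mathfrak v$ by bounded factors. So every point of $X'=\bigcup_{\zeta\in Q}e^{-\zeta}X$ defines a test disc at scale $Cr$. By Fubini's theorem and Proposition \ref{propMain},
\[
\mathfrak v(X)\le C\int_{X'}\operatorname{area}\{\zeta\in Q:e^\zeta\xi\in X\}\,d\mathfrak v(\xi)\le C_*r^{2/(\ell-1)}\,r^{2m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propMain}]
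There are four parts. We write $|\omega|$ for the area of $\omega$.

\medskip
\emph{Construction of the boxes.} For each label we construct disjoint half-open dyadic subsquares of $Q$, the \emph{boxes} of generation $n$. Each box $\omega$ has a base point and carries $n$ steps, which form a guide at every point of $\omega$. With $A$ computed at the base point, we require
\begin{equation}\label{box}
\side(\omega)\,(1+A)\le c_1.
\end{equation}
The only box of generation $0$ is $Q$. Let $\Omega_n$ be the set of $\zeta$ such that, for each site and active branch, $\zeta$ lies in a box of generation $n$ of $\hat z$ for a set of $z$ of measure at least $0.99$. The points of $\Omega_n$ are $n$-guided.

Let $\omega$ be a box of generation $n$, and let $v=v(\omega)$ be the value of $P$ at its base point. Apply Lemma \ref{lemChain} with $u_j$ independent of $j$. On a disc of radius $c/(1+A)$ about the base point, the plaque $\phi_\zeta=\Gamma^{(n)}(\la(\zeta),\phi_\zeta^0)$ is defined and the $P_j$ change by factors at most $e^2$. Moreover
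\[
\partial_\zeta\phi_\zeta=J^{(n)}\,(\partial_\zeta\phi^0_\zeta)\circ\theta^{(n)}+O(rSv),\qquad rS\le2R^{1-\ell}.
\]
As $R$ is large, $\phi_\zeta$ has speed $v$ on $\omega$.

Consider the $\zeta\in\omega\cap\Omega_n$ for which Lemma \ref{lemSites} or Proposition \ref{propStep} provides a step with $\tau\ge t_n$. To each, attach the largest dyadic square containing it whose side is at most
\[
\tfrac1{100}\min\big(\side(\omega),\,c_1\tau/v\big).
\]
The maximal squares among these are the \emph{children} of $\omega$. A child receives as base point one of the $\zeta$ which produced it, and as last step the step of that $\zeta$. It satisfies \eqref{box}. On the child, $\phi_\zeta$ varies by at most $Cc_1\tau\le\tau/4$, and $\la(\zeta)$ by at most $c_1r\tau/v\le\tau^\ell/4$. So its steps form a chain at each of its points. The boxes of generation $n+1$ are the children of weight at most $r^{-3}2^{(n+1)/100}$.

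\medskip
\emph{Counting the boxes.} Put $\rho(\omega)=v\side(\omega)$, so that $v^{-2}=|\omega|\rho^{-2}$. Primes refer to a child, whose last step has data $E,\tau$. We have $v'\ge e^{-5}Ev$, hence $\rho'\ge10\min(\rho,c_1\tau)$. The children with a regular step therefore satisfy
\[
\sum v'^{-2}\le\tfrac1{100}v^{-2}+C_*|\omega|.
\]
By Proposition \ref{propStep}, the base points of the singular children with $2^{-j-1}<\tau\le2^{-j}$ lie in $C$ discs of radius $C2^{-j}/v$. These children are disjoint subsquares of $\omega$ of side at least $c\min(\side(\omega),2^{-j}/v)$, so there are at most $C$ of them. Using \eqref{sumE} and $E\tau\le1$, we get
\[
\sum_{\rm singular}E\,v'^{-2}\le C(\e_*+R^{-1/4})v^{-2}\le\tfrac14v^{-2},\qquad
\sum_{\rm distorted}E\,|\omega'|\le Cr^{1/(2\ell)}v^{-2}.
\]
This fixes $\e_*$ and $R$.

Let $\chi(\omega)\ge1$ be the weight of $\omega$. Put $Z_n=\sum\chi v^{-2}$ and $Y_n=\sum\chi|\omega|$, the sums being over the boxes of generation $n$ of one label. We have shown that
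\begin{equation}\label{rec}
Z_{n+1}\le\tfrac12Z_n+C_*Y_n,\qquad Y_{n+1}\le Y_n+Cr^{1/(2\ell)}Z_n,
\end{equation}
even if the children of excessive weight are counted on the left. For small $r$, induction gives $Y_n,Z_n\le C_*2^{n/1000}$.

\medskip
\emph{The excluded parameters.} Say that a label \emph{loses} $\zeta$ at time $n$ if $\zeta$ lies in $\Omega_n$ and in one of its boxes of generation $n$, but in none of generation $n+1$. Then either $\delta(\zeta)\le Ct_n$, or $\zeta$ lies in a child of excessive weight. So the area lost by a label is at most
\[
\sum_n\big(Ct_n^2Z_n+C_*r^32^{-n/100}2^{n/1000}\big)\le C_*r^{2/(\ell-1)}.
\]
If $\zeta\in\Omega_n\setminus\Omega_{n+1}$ then, for some site and branch, the labels which have lost $\zeta$ have $\mm$-measure more than $0.01$. By Markov's inequality, the complement in $Q$ of $\Omega_\infty=\bigcap\Omega_n$ has area at most $C_*r^{2/(\ell-1)}$.

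\medskip
\emph{Almost every remaining parameter bifurcates.} Put $\rho_*=(4C_*)^{-1/2}$, with $C_*$ as in \eqref{rec}. We first show that, for small $r$, every box with $\rho\ge\rho_*$ contains a $\zeta$ such that $\la(\zeta)\in\Bif(F)$.

Let $\zeta_c$ be the centre of such a box. As in \eqref{lip}, $|\phi_\zeta(0)-\phi_{\zeta_c}(0)|\ge c\rho_*$ on its boundary. Repelling periodic points of $f_0$ are dense in $\mathcal J_0=\Pj^k$. Fix $\e\ll\rho_*$ and, independently of $r$, finitely many of these points outside $\wp(\HH)$ whose lifts are $\e\eta_0$-dense in $\C^k$. For small $\la$ their continuations are repelling and belong to $\mathcal J_\la$ \cite[Lemma 2.3]{Duj}. Their graphs are not contained in any $F^q(C_F)$, as one sees above $\la=0$.

One of these continuations, $(x(\zeta),y(\zeta))$ in the chart of $\phi_\zeta$, stays within $2\e$ of $(0,\phi_{\zeta_c}(0))$. By Rouch\'e's theorem, $\phi_\zeta(x(\zeta))=y(\zeta)$ for some $\zeta$ in the box. The plaque $\phi_\zeta$ lies in the postcritical set of $f_{\la(\zeta)}$. So $\la(\zeta)\in\Bif(F)$ by Theorem \ref{thBBD}.

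Now let $\omega_0$ be a box such that $\la(\omega_0)\cap\Bif(F)=\emptyset$. The first inequality in \eqref{rec} also holds for the unweighted sums over the descendants of $\omega_0$. All these have $\rho<\rho_*$, so $Y_n\le\rho_*^2Z_n$ and $Z_{n+1}\le\frac34Z_n$. Hence $Y_n\to0$: the points of $\omega_0$ which lie in boxes of all generations form a null set.

By Lemma \ref{lemActive} labels exist, and they are finite in number. So each $\zeta\in\Omega_\infty$ lies in boxes of all generations of some label. If $\la(\zeta)\notin\Bif(F)$, one of these boxes is an $\omega_0$ as above, because $\Bif(F)$ is closed. There are countably many boxes, so $\la(\zeta)\in\Bif(F)$ for almost every $\zeta\in\Omega_\infty$.
\end{proof}

It remains to show that the rate is attained. We use the classical rescaling which produces small Mandelbrot sets near a Misiurewicz parameter (see \cite{Mc}), and Ueda's symmetric products \cite{Ue}.

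\begin{proof}[Proof of Theorem \ref{thSharp}]
Adding dummy parameters, we may assume $m=1$. Let first $k=1$. Let $g$ be induced by multiplication by $7$ on the quotient of an elliptic curve by a rotation group of order $\ell$, with the square lattice when $\ell=2$. The critical values of $g$ are the branch values of $\wp$, and they are fixed. For $\ell\ge3$ normalize them to be $0,\infty,1$, where $1$ has order $\ell$. For $\ell=2$ normalize them to be $0,\infty,\pm1$, with $g$ odd.

Put $g_\la=(1+\la)g$. Its critical values are the fixed points $0$ and $\infty$, the point $1+\la$ and, for $\ell=2$, its opposite. The family is thus stable on any open set where $1+\la$ is attracted by an attracting cycle.

The multiplier of $g$ at $1$ is $\varkappa=7^\ell$. Let $\Phi$ be the Poincar\'e function, with $\Phi(0)=1$, $\Phi'(0)=1$ and $g\circ\Phi(z)=\Phi(\varkappa z)$. The fixed point of $g_\la$ near $1$ is $1+\la/(1-\varkappa)+O(\la^2)$. Put $b=\varkappa/(\varkappa-1)$. Linearization gives, locally uniformly,
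\[
\Phi_n(u,y):=g_\la^n(1+\la+\varkappa^{-n}y)\longrightarrow\Phi(bu+y),\qquad\text{where }\la=\varkappa^{-n}u.
\]
Choose $a\in g^{-1}(1)\setminus\{1\}$. It is not a branch value of $\wp$. So $g$ has local degree $\ell$ at $a$, and $a=\Phi(bu_0)$ with $u_0\ne0$ and $\Phi'(bu_0)\ne0$. Hence there are $u_n\to u_0$ with $\Phi_n(u_n,0)=a$.

Put $t=\e\varkappa^{-n/(\ell-1)}$ with $\e$ small. If $|u-u_n|<\e t$ and $|z-a|<t$, then
\[
|g_\la^{n+1}(z)-a|\le C(\e t+\varkappa^nt^\ell)\le t/2.
\]
So $a$ and $1+\la=g_\la(a)$ are attracted by an attracting cycle. For every large $n$ we have found a disc of stable, non-Latt\`es parameters, of radius $\asymp\varkappa^{-n\ell/(\ell-1)}$, at distance $\asymp\varkappa^{-n}$ from $0$. This gives the lower bound. The bifurcation locus is nowhere dense by \cite{MSS}.

For $k\ge2$, let $f_\la$ be the map induced by $(g_\la,\dots,g_\la)$ on $(\Pj^1)^k/\mathfrak S_k\simeq\Pj^k$. Then $f_0$ is a Latt\`es map. Its mirrors are those of the factors together with mirrors of order $2$, so $\ell$ is unchanged. Since $L(f_\la)=kL(g_\la)$, the two families have the same bifurcation locus and the same Latt\`es parameters.
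\end{proof}

\end{document}
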